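\documentclass[pra,twocolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HA}{H_{\text{A}}}

\begin{document}

\title{Exact limits of the few-level approximation in collective systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reductions of the state space are studied for $N\ge2$ dipole-dipole interacting atoms at arbitrary positions. For laser-driven $J\to J+1$ transitions, we determine the smallest subspace to which the master equation can be restricted, with entangled subspaces admitted. If the atoms are not coplanar, it contains every state in which at least one atom is not excited. The steady state is unique, and in zero magnetic field its rank is $(4J+4)^N-2^N$. For $J>0$, the only exceptional arrangement is a chain with circularly polarized light and with the magnetic field along its axis. For $J=0$, the rank is obtained in every geometry. We also list all exact truncations of the individual level schemes, for every dipole transition and with or without driving. They form three families, each of which requires coplanar or collinear atoms.
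\end{abstract}

\maketitle

\section{Introduction}

Most calculations in collective light scattering keep two levels per atom. For an isolated atom, selection rules and optical pumping can make such a description exact. In an ensemble they need not, because the field radiated by one atom drives transitions of its neighbors that are orthogonal to the emitting one~\cite{agarwal}. Kiffner, Evers and Keitel~\cite{kek} analyzed this effect for two atoms with a $0\to1$ transition. From the behavior of the master equation under rotations, they concluded that Zeeman sublevels cannot in general be omitted, and they gave two geometries in which a reduction survives.

Later work has explored the consequences. Munro \emph{et al.}~\cite{munro} computed the mixing of ground-state populations in a driven chain. Asenjo-Garcia, Kimble and Chang~\cite{akc} pointed out that the stretched transition closes in a chain, and that this is special to one dimension. Multilevel corrections to frequency shifts can persist in strong magnetic fields~\cite{cidrim}, and the range of validity of two-level models has been mapped numerically for three emitters~\cite{rahat}. These studies test particular reductions. On the other hand, general criteria for invariant subspaces and steady states of master equations are available~\cite{bn,sw,yoshida}, but their use requires knowledge of the operator algebra generated by the model. To our knowledge, the exact reductions of the dipole-dipole problem have not been classified.

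Here we carry out this classification. Our central theorem concerns driven $J\to J+1$ transitions, which include the model of Ref.~\cite{kek} and the cycling transitions of the alkali atoms. It identifies a subspace that every exact reduction must contain, and shows that this subspace is the support of the steady state. No assumption is made about the form of the reduction, and the result holds for all distances, detunings, intensities and magnetic fields. For example, an isolated atom driven by $\sigma^+$ light on a $2\to3$ transition is pumped into two levels. For $N$ such atoms that do not lie on a line along the beam, the steady state has rank $12^N-2^N$ instead of $2^N$.

A second theorem gives necessary and sufficient conditions for the omission of sublevels in any dipole transition. It contains the special geometries of Refs.~\cite{kek,akc} and completes the list.

\section{The Model}

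We consider $N\geq 2$ identical atoms at distinct fixed positions $\bm r_\mu$ in free space, and set $\hbar=1$. Each atom has a ground multiplet $G$ with angular momentum $J_g$ and states $g_m$, and an excited multiplet $E$ with angular momentum $J_e$ and states $e_m$. The projectors onto them are $P_g$ and $P_e$. Let $D_a$ ($a=x,y,z$) be the part of the dipole operator that maps $E$ to $G$, normalized by $\sum_aD_a^\dagger D_a=P_e$. Absorption from a field $u\in\mathbb C^3$ is described by
\begin{equation}
A(u)=\sum_a u_aD_a^\dagger,\qquad A(\eps_q)g_m=c_{qm}\,e_{m+q},
\end{equation}
where $\eps_0,\eps_\pm$ are the spherical unit vectors and $c_{qm}$ are Clebsch-Gordan coefficients. An index $\mu$ on an operator names the atom on which it acts. We write $\End(G)$ for the algebra of all operators on $G$, extended by zero on $E$.

In the frame rotating with the laser frequency, the Born-Markov master equation reads~\cite{kek,akc}
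\begin{align}
\partial_t\varrho&=-i(K\varrho-\varrho K^\dagger)+2\sum_{\mu\nu ab}\Gamma^{\mu\nu}_{ab}D^\nu_b\varrho D^{\mu\dagger}_a,\label{master}\\
K&=K_0+R+R^\dagger,\\
K_0&=\HA-i\gamma\hat n-\sum_{\mu\ne\nu}X_{\mu\nu}.
\end{align}
Here $\gamma>0$, and $\hat n=\sum_\mu P_e^\mu$ counts the excitations. The laser enters through $R=\sum_\mu R_\mu$, where $R_\mu=A^\mu(\Omega_\mu)$ and $\Omega_\mu\in\mathbb C^3$ is the Rabi vector at atom $\mu$. The Hamiltonian $\HA=\sum_\mu h_\mu$ contains the detunings and Zeeman shifts,
\begin{equation}
h_\mu=-\Delta_\mu P_e^\mu+\bm B_\mu\cdot(\kappa_g\hat{\bm J}^\mu_g+\kappa_e\hat{\bm J}^\mu_e),
\end{equation}
with real gyromagnetic ratios $\kappa_g,\kappa_e$ that are not both zero. Excitations are exchanged by
\begin{align}
X_{\mu\nu}&=\sum_{ab}\chi^{\mu\nu}_{ab}D_a^{\mu\dagger}D_b^\nu,\\
\chi^{\mu\nu}&=\frac{3\gamma e^{i\eta}}{2\eta^3}\big[(\eta^2+i\eta-1)(1-p)+2(1-i\eta)p\big],\notag
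\end{align}
where $\eta=k_0|\bm r_\mu-\bm r_\nu|$, $k_0$ is the resonant wave number, and $p=p^{\mu\nu}$ projects onto the direction of $\bm r_\mu-\bm r_\nu$. Finally, $\Gamma^{\mu\nu}=\operatorname{Im}\chi^{\mu\nu}$ for $\mu\neq\nu$, and $\Gamma^{\mu\mu}_{ab}=\gamma\delta_{ab}$.

The two eigenvalues in the square bracket are nonzero. So are their sum $\eta^2-i\eta+1$ and their difference $\eta^2+3i\eta-3$. Hence $\chi=\chi^{\mu\nu}=\chi^{\nu\mu}$ is invertible, and
\begin{equation}
p,\ \chi\ \text{and}\ \chi^{-1}\ \text{are polynomials in}\ \chi^2.\label{poly}
\end{equation}

We call a subspace $\mc S$ of the $N$-atom state space \emph{invariant} if states supported in $\mc S$ stay there. This is the condition for a restriction to $\mc S$ to be exact. It is equivalent to
\begin{equation}
K\mc S\subset\mc S,\qquad D_a^\mu\mc S\subset\mc S\quad\text{for all }\mu,a.\label{inv}
\end{equation}
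This is the usual criterion~\cite{bn}, combined with the strict positivity of the $3N\times3N$ matrix $\Gamma$. Indeed, the quadratic form of $\Gamma$ is proportional to the power radiated by classical dipoles at the points $\bm r_\mu$. If their far field vanishes, their field vanishes outside a ball by Rellich's lemma~\cite{ck}, and by analyticity everywhere off the atoms. Its singularities then force each dipole to be zero. Thus no population leaves $\mc S$ only if every $D_a^\mu$ preserves $\mc S$. The absence of coherences with $\mc S^\perp$ then gives the condition on $K$. The converse is immediate from Eq.~(\ref{master}).

We also need some facts about one atom. For every dipole transition, the $D_a$ and $D_a^\dagger$ generate all operators on $G\oplus E$. The reason is that $\bm D\times\bm D^\dagger$ is a nonzero multiple of $\hat{\bm J}_g$ if $J_g>0$, and that the vectors $A(u)g$ span $E$. A vector $u\ne0$ is \emph{circular} if $u\cdot u=0$, where the dot product involves no complex conjugation. It is then a multiple of $\eps_+$ for suitable real axes. Any other vector is taken to a multiple of $\eps_0$ by a rotation in $SO(3,\mathbb C)$. The covariance of $A(u)$ and $u\cdot\bm D$ extends analytically to such rotations.

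For $J_g=J$ and $J_e=J+1$, all $c_{qm}$ are nonzero, and $c_{+m}^2\propto(J+m+1)(J+m+2)$ increases strictly with $m$. This has three consequences.

(i) $A(u)$ is injective on $G$ for $u\neq0$. To see this, take the highest $q$ present in $u$ and the highest $m$ present in $g$. The component of $A(u)g$ along $e_{m+q}$ is then nonzero.

(ii) If $u$ is not circular, the three operators $D_aA(u)$ generate $\End(G)$, and for $J>0$ they are linearly independent. For $J=0$ this is clear. Otherwise we may take $u=\eps_0$. The operators $Y_\pm=A(\eps_\mp)^\dagger A(\eps_0)$ shift $m$ by $\pm1$ with nonzero weights, while $A(\eps_0)^\dagger A(\eps_0)$ is diagonal. Moreover, $Y_-^iY_+^{2J}Y_-^j$ is a nonzero multiple of $\kb{g_{J-i}}{g_{j-J}}$.

(iii) For $u=\eps_+$, the $D_aA(u)$ generate every $\kb{g_k}{g_m}$ with $k\ge m$. Here $A(\eps_+)^\dagger A(\eps_+)$ is diagonal with distinct eigenvalues, and $A(\eps_0)^\dagger A(\eps_+)$ raises $m$ by one with nonzero weights.

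\section{Physical motivation}\label{sec:motiv}

Consider the example of Ref.~\cite{kek}, in which two $0\to1$ atoms on the $y$ axis are driven by $\sigma^+$ light along $z$. The scattered field $\chi\eps_+$ has a component along $\eps_-$, so that the level $e_{-1}$ is excited. One could try to rescue a two-level model by tilting the retained excited state of each atom. To first order in the drive, this succeeds for the steady state, since each atom then carries a single induced dipole. Beyond that order, the scattered field is an operator, and one could let the retained state of an atom depend on the state of the others. This would give an entangled subspace of dimension $2^N$. An inspection of matrix elements in a fixed basis does not exclude such a reduction.

There is also one class of states that can always be removed. Let
\begin{equation}
\mc U_\mu=\{e\in E:\ R_\mu^\dagger e^{-ih_\mu t}e=0\ \text{for all }t\}
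\end{equation}
be the excited states of atom $\mu$ that its own laser field cannot reach, and put $\mc U=\bigotimes_\mu\mc U_\mu$. Such states are familiar from the single-atom problem~\cite{nienhuis}. For a driven $J\to J+1$ transition, (i) gives $\dim\mc U_\mu\le2$, with equality if $\bm B_\mu=0$.

Exchange and decay always leave one atom in its ground multiplet. Therefore only the laser can complete the excitation of all $N$ atoms, and it cannot do so within $\mc U$. It follows from Eq.~(\ref{inv}) that $\mc U^\perp$ is invariant. In the example above, the state with both atoms in $e_{-1}$ is thus never populated, although Ref.~\cite{kek} lists it among the states that are. We now show that, apart from special geometries, nothing else can be removed.

\section{Breakdown of all state-space reductions}

\subsection{Central theorem}

Let the transition be $J\to J+1$. We first define a product subspace $\mc T$ that accounts for the special geometries.

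For $J>0$, we speak of an \emph{axial chain} if the atoms lie on a line along $z$, all $\Omega_\mu$ are multiples of $\eps_+$, and all $\bm B_\mu$ are along $z$ or zero. For an axial chain, $\mc T=\Span(g_J,e_{J+1})^{\otimes N}$. In every other case with $J>0$, $\mc T$ is the full state space.

For $J=0$, we identify $E$ with $\mathbb C^3$ by $u\mapsto A(u)g_0$. Let $V$ be the smallest subspace of $\mathbb C^3$ that contains all $\Omega_\mu$ and is invariant under all $p^{\mu\nu}$ and $h_\mu$. Then $\mc T=(G\oplus V)^{\otimes N}$.

\emph{Theorem 1. Let $\Omega_\mu\ne0$ for all $\mu$. Then
\begin{equation}
\mc M=\mc T\cap\mc U^\perp
\end{equation}
is invariant, and every nonzero invariant subspace contains it. Equation~(\ref{master}) has a unique steady state, which attracts all initial states and has support $\mc M$. Its rank is $2^N$ for an axial chain, and otherwise}
\begin{subequations}\label{rank}
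\begin{align}
(4J+4)^N-\prod_\mu\dim\mc U_\mu&\qquad(J>0),\\
(1+\dim V)^N-\prod_\mu\dim(V\cap\mc U_\mu)&\qquad(J=0).
\end{align}
\end{subequations}

Both $\mc T$ and $\mc U^\perp$ satisfy Eq.~(\ref{inv}), so $\mc M$ is invariant. The main difficulty in the rest of the proof is that an invariant subspace is only known to be preserved by the sum $K$, whose terms might compensate one another. Section~\ref{sec:sep} removes this difficulty. Sections~\ref{sec:deg} and \ref{sec:sing} then construct the required states, and Sec.~\ref{sec:est} completes the proof.

\subsection{Separation of the couplings}\label{sec:sep}

Let $\mc S\neq0$ be invariant, and let $\mc F_n$ be the space of states with at most $n$ excitations. We use the standard algebraic device of passing to leading terms. For each $n$, take the $n$-excitation components of all vectors in $\mc S\cap\mc F_n$, and let $\mc S_0$ be the span of these components. Then $\dim\mc S_0=\dim\mc S$. Let $\Pi$ be the orthogonal projector onto $\mc S_0$, put $Q=1-\Pi$, and let
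\begin{equation}
\mc B=\{Y:\ QY\Pi=0\}
\end{equation}
be the algebra of operators that preserve $\mc S_0$. We claim that
\begin{equation}
D_a^\mu,\ P_e^\mu,\ R_\mu,\ X_{\mu\nu},\ \HA\ \in\ \mc B.\label{sep}
\end{equation}

In a first step, we write $\mc S$ as a deformation of $\mc S_0$. Starting from a vector in $\mc S$, we can subtract vectors of $\mc S$ with fewer excitations until all nonleading components are orthogonal to $\mc S_0$. Hence $\mc S=(1+\varphi)\mc S_0$, where $\varphi=Q\varphi\Pi=\varphi_1+\varphi_2+\cdots$ and $\varphi_j$ lowers $\hat n$ by $j$. Since $\varphi^2=0$, an operator $Y$ preserves $\mc S$ exactly if
\begin{equation}
QY\Pi+Q[Y,\varphi]\Pi-\varphi Y\varphi=0.\label{ric}
\end{equation}
We sort this equation by the change in $\hat n$. For $Y=D_a^\mu$, the first two orders give $D_a^\mu\in\mc B$ and $Q[D_a^\mu,\varphi_1]\Pi=0$. Since $R^\dagger$ is a combination of the $D_a^\mu$, we may also take $Y=R+K_0$. The leading order gives $R\in\mc B$. Thus $\Pi$ commutes with $R$, so that $\varphi R\varphi=0$, and the next two orders are
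\begin{align}
QK_0\Pi+[R,\varphi_1]&=0,\label{o0}\\
Q[K_0,\varphi_1]\Pi+[R,\varphi_2]&=0.\label{o1}
\end{align}
The single-atom operator
\begin{equation}
C_\mu=[R,R_\mu^\dagger]=R_\mu R_\mu^\dagger-R_\mu^\dagger R_\mu
\end{equation}
belongs to $\mc B$. It is nonnegative on $E$ and, by (i), strictly negative on $G$. So $P_e^\mu$ is a polynomial in $C_\mu$, and $R_\mu=P_e^\mu RP_g^\mu\in\mc B$. It follows that $\Pi$ commutes with $P_e^\mu$, $R_\mu$ and $R_\mu^\dagger$, and that $[R_\mu^\dagger,\varphi_1]=0$.

In a second step, we determine $\varphi_1$. Commuting Eq.~(\ref{o0}) with $R_\mu^\dagger$ yields
\begin{equation}
[C_\mu,\varphi_1]=Q[R_\mu^\dagger,K_0]\Pi.
\end{equation}
The right-hand side has no part that excites atom $\mu$. The part that de-excites it comes from $h_\mu-i\gamma P_e^\mu$ alone. On both of these blocks the map $[C_\mu,\cdot\,]$ is invertible, because the spectra of $C_\mu$ on $G$ and $E$ are disjoint. Therefore
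\begin{equation}
P_e^\mu\varphi_1P_g^\mu=0,\qquad P_g^\mu\varphi_1P_e^\mu=Qx_\mu\Pi=:\varphi^\mu,
\end{equation}
where $x_\mu:E\to G$ acts on atom $\mu$ only and solves $[C_\mu,x_\mu]=[R_\mu^\dagger,h_\mu-i\gamma P_e^\mu]$. As $\varphi_1$ excites no atom and lowers $\hat n$ by one, $\varphi_1=\sum_\mu\varphi^\mu$. Equation~(\ref{o0}) now states that
\[
K_0+\sum_\mu[R_\mu,x_\mu]\in\mc B.
\]
The part of this operator that moves an excitation from $\nu$ to $\mu$ is $-X_{\mu\nu}$. Hence $X_{\mu\nu}\in\mc B$.

In a third step, we show that damping forces $\varphi_1=0$. Multiply Eq.~(\ref{o1}) by $\varphi_1^\dagger$ and take the trace. The term with $\varphi_2$ drops out because $[R,\varphi_1^\dagger]=0$. Keeping track of the excitation of each atom, we obtain
\begin{multline}
\Tr\big(\varphi_1^\dagger[\HA,\varphi_1]\big)+i\gamma\Tr\big(\varphi_1^\dagger\varphi_1\big)\\
=\sum_{\mu\ne\nu}\Tr\big(\varphi^{\nu\dagger}[X_{\mu\nu},x_\mu]\big).\label{tr}
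\end{multline}
On the right we have used $X_{\mu\nu}\in\mc B$ to replace $\varphi^\mu$ by $x_\mu$. Each term there vanishes, as we now check. Note that $\Tr(\varphi^{\nu\dagger}Y)=0$ for all $Y\in\mc B$.

If $\Omega_\mu$ is not circular, then $\mc B$ contains $\End(G)^\mu$ by (ii). Multiplying by the $D_a^\mu$ gives every map $E\to G$ on atom $\mu$. So $x_\mu\in\mc B$, and the term vanishes.

If $\Omega_\mu\propto\eps_+$, consider the rank-one projectors onto $g_m$ and $e_{m+1}$ for $|m|\le J$, together with the projector $Z$ onto $\Span(e_{-J},e_{-J-1})$. Call these $\pi_i$. They sum to one and are polynomials in $C_\mu$, so they lie in $\mc B$ and commute with $\Pi$. The products $\kb{g_m}{g_{-J}}A(\eps_q)^\dagger$ with $q=0,-$ lie in $\mc B$ by (iii), and they span all maps from the range of $Z$ to $G$. We may therefore subtract $x_\mu Z$ from $x_\mu$ without changing $\varphi^\mu$, and assume $x_\mu Z=0$. The term in question is a combination of traces $\Tr(\varphi^{\nu\dagger}yD_b^\nu)$ with $y=[D_a^{\mu\dagger},x_\mu]$, and $ZyZ=0$. The $\pi_i$ commute with $\varphi^\nu$ and $D_b^\nu$, so $y$ may be replaced by $\sum_i\pi_iy\pi_i$. This is a combination of the $\pi_i$ and lies in $\mc B$. Thus the trace is zero.

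The first term of Eq.~(\ref{tr}) is real. Hence $\gamma\Tr(\varphi_1^\dagger\varphi_1)=0$ and $\varphi_1=0$. By Eq.~(\ref{o0}), $K_0\in\mc B$, and so $\HA\in\mc B$. This proves Eq.~(\ref{sep}).

Repeated lowering shows that $\mc S_0$ contains a nonzero vector with all atoms in $G$. Our next goal is
\begin{equation}
\mc T\cap\mc F_{N-1}\subset\mc S_0.\label{goal}
\end{equation}

\subsection{Degenerate ground states}\label{sec:deg}

Let $J>0$. For an axial chain, (iii) turns the vector just mentioned into $g_J^{\otimes N}$, and the $R_\mu$ generate $\mc T$ from it. We now assume that the system is not an axial chain.

For $\mu\neq\nu$, define the space of polarizations that can be applied to atom $\mu$ while atom $\nu$ is not excited,
\begin{equation}
W_{\mu\nu}=\{u:\ P_g^\nu A^\mu(u)\in\mc B\}.
\end{equation}
It contains $\Omega_\mu$. We call a pair \emph{free} if $W_{\mu\nu}=W_{\nu\mu}=\mathbb C^3$. New polarizations are obtained from the identity
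\begin{equation}
\kb{g}{g'}^\nu X_{\mu\nu}P_g^\mu\kb{e}{g}^\nu=\kb{g}{g}^\nu A^\mu(\chi v),\label{relay}
\end{equation}
where $v_a=\bra{g'}D_a\ket{e}$. If the right-hand side lies in $\mc B$ for all $g$ in an orthonormal basis, with a fixed direction of $v$, then $\chi v\in W_{\mu\nu}$. This gives three rules.

(a) Suppose that $\End(G)^\nu\subset\mc B$ and that $W_{\nu\mu}$ contains a noncircular vector $w$. Take $e=A(w)g''$ with arbitrary $g'$ and $g''$. By the linear independence in (ii), the vectors $v$ span $\mathbb C^3$, so $W_{\mu\nu}=\mathbb C^3$. This applies whenever $\Omega_\nu$ is not circular.

(b) Suppose that $\Omega_\nu\propto\eps_+$. Taking $g=g'=g_m$ and $e=e_{m+1}$ gives $\chi\eps_+\in W_{\mu\nu}$.

(c) Suppose in addition that $\dim W_{\nu\mu}\ge2$. Every plane in $\mathbb C^3$ contains a noncircular vector, so $P_g^\mu\End(G)^\nu\subset\mc B$ by (ii). We may thus use $g=g'=g_m$ and any $e$ in the span of $A(W_{\nu\mu})G$. If $W_{\nu\mu}=\Span(\eps_+,\eps_0)$, the choice $e=e_m$ gives $\chi\eps_0\in W_{\mu\nu}$. Otherwise $W_{\nu\mu}$ contains a vector $u$ with a component along $\eps_-$. Then $A(\eps_+)G$, $A(u)g_{1-J}$ and $A(u)g_{-J}$ span $E$, and the choices $e=e_{m+q}$ give $W_{\mu\nu}=\mathbb C^3$.

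By (a) and (c), a pair is free as soon as one of its two spaces is $\mathbb C^3$. Consider a pair that is not free. Both fields are then circular. In the axes adapted to $\Omega_\nu$, the space $W_{\nu\mu}$ is $\Span(\eps_+)$ or $\Span(\eps_+,\eps_0)$, and $\chi W_{\nu\mu}\subset W_{\mu\nu}$. The same holds with $\mu$ and $\nu$ exchanged. By Eq.~(\ref{poly}), the two spaces coincide and are invariant under $p$. Since $\Span(\eps_+,\eps_0)=\{u:u\cdot\eps_+=0\}$ and $p$ is symmetric, $\Omega_\mu$ is parallel to $\Omega_\nu$, and $\eps_+$ is an eigenvector of $p$. It is not a multiple of a real vector, so $p\eps_+=0$, and the pair lies along $z$.

We deduce that every atom belongs to a free pair. If some atom does not, then all atoms lie on a line along $z$ and all $\Omega_\mu\propto\eps_+$. As the system is not an axial chain, some $\bm B_\nu$ has a transverse component. For $m>-J$, the operators
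\[
\kb{g_{m-1}}{g_{m-1}}^\nu\HA\kb{g_m}{g_m}^\nu
\]
and
\[
R_\nu^\dagger\kb{e_m}{e_m}^\nu\HA R_\nu\kb{g_m}{g_m}^\nu
\]
lie in $\mc B$. The first is a nonzero multiple of $\kb{g_{m-1}}{g_m}^\nu$ if $\kappa_g\neq0$, and the second is if $\kappa_e\neq0$. With (iii), this gives $\End(G)^\nu\subset\mc B$. Now Eq.~(\ref{relay}) with $e=e_J$ and $g'=g_J$ shows that $\eps_0\in W_{\mu\nu}$ for all $\mu\neq\nu$. Rule (c) yields $\eps_0\in W_{\nu\mu}$, and rule (a) shows that $\nu$ forms a free pair with every other atom. This is a contradiction.

Now fix any atom $\nu$ and a free pair $(\mu,\nu)$. Then $\mc B$ contains every operator on atom $\mu$ multiplied by $P_g^\nu$, and vice versa. Applying Eq.~(\ref{relay}) to $\mu$ and a third atom $\lambda$ gives $P_g^\nu P_g^\mu A^\lambda(u)\in\mc B$ for all $u$. So $\mc B$ contains all operators on the subspace in which $\mu$ and $\nu$ are in $G$. This subspace meets $\mc S_0$ in a nonzero vector and is therefore contained in $\mc S_0$. Applying the operators $P_g^\nu A^\mu(u)$, we obtain all states in which atom $\nu$ is in $G$. Since $\nu$ was arbitrary, Eq.~(\ref{goal}) follows.

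\subsection{Singlet ground state}\label{sec:sing}

Let $J=0$. The product $X_{\mu\nu}X_{\nu\mu}$ applies $\chi^2$ to the excited state of atom $\mu$, provided that atom $\nu$ is in its ground state. By Eq.~(\ref{poly}), $\mc B$ also contains the operators that apply $p^{\mu\nu}$ or $\chi^{-1}$ under the same condition. Combining the latter with $X_{\nu\mu}$, we can move an excitation to any unexcited atom without changing its polarization. Three such moves exchange two excitations, as long as one atom is unexcited. Since $\Pi$ commutes with every $P_e^\mu$, it follows that $\mc S_0\cap\mc F_{N-1}$ is invariant under all permutations of the atoms.

Consequently, the space
\begin{equation}
W=\{u:\ A^\mu(u)(\mc S_0\cap\mc F_{N-2})\subset\mc S_0\}
\end{equation}
does not depend on $\mu$. It contains every $\Omega_\mu$. It is invariant under every $h_\mu$, because $[\HA,A^\mu(u)]=A^\mu(h_\mu u)$. It is also invariant under every $p^{\mu\nu}$. Indeed, after $A^\mu(u)$ has acted on a state of $\mc F_{N-2}$ with a definite pattern of excitations, one atom is still unexcited. We can permute it to position $\nu$, apply $p^{\mu\nu}$ to atom $\mu$, and permute back.

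Hence $V\subset W$. Starting from $g_0^{\otimes N}$, we can create up to $N-1$ excitations with arbitrary polarizations in $V$, which proves Eq.~(\ref{goal}).

\subsection{Establishment of the breakdown}\label{sec:est}

Let $\psi\in\mc T$ be orthogonal to $\mc S_0\cap\mc T$. The operator $R_\mu$ maps $\mc T\cap\mc F_{N-1}$ into $\mc S_0\cap\mc T$ by Eqs.~(\ref{sep}) and (\ref{goal}). So the vector $R_\mu^\dagger\psi\in\mc T\cap\mc F_{N-1}$ is orthogonal to $\mc T\cap\mc F_{N-1}$ and vanishes. The same applies to $e^{-i\HA t}\psi$, because $\HA$ preserves $\mc S_0\cap\mc T$. Thus $R_\mu^\dagger e^{-ih_\mu t}\psi=0$ for all $\mu$ and $t$. Since $\psi$ is fully excited by Eq.~(\ref{goal}), it lies in $\mc U$. We conclude that $\mc M\subset\mc S_0$.

The vectors of $\mc S_0$ without excitations belong to $\mc S$ itself, so $\mc S\cap\mc M$ is a nonzero invariant subspace. Applying the result just obtained to it gives $\dim(\mc S\cap\mc M)\ge\dim\mc M$, that is, $\mc M\subset\mc S$.

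The support of a steady state is invariant. If no two nonzero invariant subspaces are orthogonal, the steady state is unique and attracts all states~\cite{bn,sw}. This is the case here. As $\mc M$ carries a steady state and has no smaller nonzero invariant subspace, it is the support. Its dimension follows by counting. For this, note that $\mc U$ is orthogonal to $\mc T$ for an axial chain, and that $V^\perp\subset\mc U_\mu$ for $J=0$. The proof of Theorem 1 is complete.

As shown in Sec.~\ref{sec:rec}, $\mc T$ is the full state space whenever the atoms are not coplanar. When $\mc T$ is the full space, the nonzero invariant subspaces are precisely the orthogonal complements of the $\HA$-invariant subspaces of $\mc U$. No exact restriction then removes more than $2^N$ of the $(4J+4)^N$ dimensions. Moreover, the reduced steady state of any $N-1$ atoms has full rank, so that every sublevel of every atom is populated. For the example of Sec.~\ref{sec:motiv}, $V$ is the $x$-$y$ plane and the rank is $9-1=8$.

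The theorem also covers $J+1\to J$ transitions by duality. If $\mc S$ is invariant, then $\mc S^\perp$ is preserved by $K^\dagger$ and the $D_a^{\mu\dagger}$. Exchange the roles of $G$ and $E$. Up to a constant and the normalization of $\bm D$, the operator $K^\dagger$ then has the form of $K$, with $\Omega_\mu$ and $\chi$ conjugated. Our proof that $\mc M\subset\mc S$ used only Eq.~(\ref{inv}), $\gamma>0$ and the algebraic properties of $\chi$, so it applies. For noncoplanar driven atoms, every invariant subspace other than the full space therefore lies in the product of the single-atom dark spaces $\{g\in G:R_\mu e^{-ih_\mu t}g=0\ \text{for all }t\}$.

\subsection{Recovery of the few-level approximation in special geometries}\label{sec:rec}

We now allow any dipole transition and any $\Omega_\mu$, including the undriven case. A \emph{truncation} retains subspaces $G_\mu\subset G$ and $0\ne E_\mu\subset E$ of each atom, and omits something for at least one atom. These subspaces may depend on $\mu$ and need not be spanned by Zeeman states. The truncation is exact if $\bigotimes_\mu(G_\mu\oplus E_\mu)$ is invariant.

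\emph{Theorem 2. A truncation is exact if and only if the following holds. There is a subspace $L\subset\mathbb C^3$ that contains all $\Omega_\mu$ and is invariant under all $p^{\mu\nu}$, each $h_\mu$ preserves the retained levels, and one of these cases applies to all atoms:}

\emph{(A) The transition is $0\to1$, $\dim L$ is 1 or 2, $G_\mu=G$, and $E_\mu=A(L)G$.}

\emph{(B) The transition is $J\to J+1$ with $J>0$, and for suitable axes $L=\Span(\eps_+)$, $G_\mu=\Span(g_J)$ and $E_\mu=\Span(e_{J+1})$.}

\emph{(C) The transition is $1\to1$ and $\dim L=2$. With $G$ and $E$ identified with $\mathbb C^3$ so that $A(u)g\propto u\times g$, one has $G_\mu=L$ and $E_\mu=L\times L$.}

For the proof, let $L_\mu$ be the span of the emitted polarizations $\bra{g}\bm D\ket{e}$ with $e\in E_\mu$ and $g\in G$. Let $L'_\mu=\{u:A(u)G_\mu\subset E_\mu\}$. The operators $R_\mu$, $R_\mu^\dagger$, $X_{\mu\nu}$ and $\HA-i\gamma\hat n$ change the pattern of excitations in different ways, so they must preserve a truncation separately. Hence exactness means that each $h_\mu$ preserves the retained levels and that
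\begin{equation}
D_aE_\mu\subset G_\mu,\qquad\Omega_\mu\in L'_\mu,\qquad\chi^{\mu\nu}L_\nu\subset L'_\mu.\label{cond}
\end{equation}
In the three listed cases $L_\mu=L'_\mu=L$, which proves sufficiency.

Conversely, assume Eq.~(\ref{cond}). All $L_\mu$ and $L_\mu'$ are nonzero. If $L_\nu=\mathbb C^3$, the retained levels of every other atom are invariant under all $D_a$ and $D_a^\dagger$, so these atoms retain everything. The same then follows for atom $\nu$, which is excluded. Thus each $L_\mu$ is a proper subspace, and $A(w)^\dagger E_\mu=0$ for some $w\neq0$. After a complex rotation of atom $\mu$, which rotates $L_\mu$ and $L_\mu'$ alike, we may take $w=\eps_0$ or $w=\eps_-$. We go through the transitions in turn.

For $J\to J-1$, the range of $A(w)$ is all of $E$, so there is no solution. For $0\to1$, we have $L_\mu=L'_\mu=E_\mu$.

For $J\to J$, the space $E_\mu$ is spanned by $e_0$ (with integer $J$) or by $e_J$. In both cases $\dim L_\mu=2$, and hence $\dim L'_\mu\geq2$ for all atoms. In the first case $g_1\in G_\mu$. This excludes an $\eps_0$ component in $L'_\mu$, and also an $\eps_+$ component unless $J=1$. In the second case $g_J,g_{J-1}\in G_\mu$. The state $g_J$ excludes an $\eps_-$ component, so $\eps_0\in L'_\mu$, and $A(\eps_0)g_{J-1}\propto(J-1)e_{J-1}$ again forces $J=1$. For $J=1$ and $E_\mu=\Span(e)$, the vector representation gives $G_\mu\supset L_\mu=\{u:u\cdot e=0\}$. If $u\neq0$ and $u\times G_\mu$ has dimension at most one, then $G_\mu$ is a plane that contains $u$. Therefore $L_\mu'=G_\mu=L_\mu$.

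For $J\to J+1$ with $J>0$, the space $E_\mu$ lies in $\Span(e_{J+1},e_{-J-1})$ or in $\Span(e_{J+1},e_J)$. In the first case, a component along $e_{\pm(J+1)}$ puts $g_{\pm J}$ into $G_\mu$ and forces $L'_\mu=\Span(\eps_\pm)$, so only one sign occurs. In the second case, a component along $e_J$ puts $g_J$ and $g_{J-1}$ into $G_\mu$. This forces $L'_\mu=\Span(\eps_+)$, while $\dim L_\mu=2$. So $\dim L'_\mu=1$ in all cases. By Eq.~(\ref{cond}), $\dim L_\mu=1$ for all atoms, which rules out the component along $e_J$. Thus $E_\mu$ is spanned by a stretched state, $G_\mu$ is one-dimensional by (i), and $L_\mu=L'_\mu$ is spanned by a circular vector. In real axes for which this vector is $\eps_+$, the only excited state that emits it exclusively is $e_{J+1}$.

In every surviving case $L_\mu=L'_\mu$, and this space determines the retained levels. Equation~(\ref{cond}) gives $\chi L_\nu\subset L_\mu$ and $\chi L_\mu\subset L_\nu$. By Eq.~(\ref{poly}), $L_\mu=L_\nu$, and this space is invariant under $p^{\mu\nu}$. Theorem 2 follows.

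The condition on $L$ has a simple geometric meaning. Either $L$ or $L^\perp$ is spanned by a common eigenvector $u$ of all $p^{\mu\nu}$, so every separation is parallel or perpendicular to $u$. If one separation is parallel, a third atom cannot have perpendicular separations from both members of that pair, and all atoms are collinear. Otherwise all separations are perpendicular to $\operatorname{Re}u$ and $\operatorname{Im}u$. The same reasoning applies to $V$ in Theorem 1.

Noncoplanar atoms therefore admit no exact truncation. For coplanar atoms that are not collinear, $L$ must be the normal direction or the plane. This leaves a two-level and a V system for $0\to1$, and a $\Lambda$ system for $1\to1$. For collinear atoms, $L$ can be the axis, any one transverse polarization, the transverse plane, or the span of the axis and one transverse polarization. Case (B) occurs only for a chain along $z$.

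\section{Discussion and summary}

We have determined how far the state space of dipole-dipole interacting atoms can be reduced without error. For driven $J\to J+1$ transitions, the answer is the subspace $\mc M$, whose dimension is given in Theorem 1. Outside the special geometries, the only states that can be dropped are those in which every atom occupies an excited level that its own laser field cannot reach. Neither atom-dependent level schemes nor entangled subspaces allow more.

Two properties of the model are responsible. Spontaneous decay prevents the laser, the magnetic field and the exchange interaction from compensating one another on a deformed subspace. Exchange back and forth between two atoms then distinguishes longitudinal from transverse polarization at every distance. Theorem 2 shows that the familiar two-level, V and $\Lambda$ schemes are the only exact truncations, and states when each of them applies.

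These results concern exactness, and they give no lower bound on the omitted populations. A few-level model can still be accurate for large separations or large Zeeman splittings, although by Theorem 1 no finite value of either makes it exact outside the special geometries. Reductions that act on spaces of operators instead of states~\cite{grigoletto} are not excluded. Theorem 1 requires every atom to be illuminated, and for $J\to J$ transitions we have classified only the truncations of Theorem 2. Entangled invariant subspaces in these two situations remain to be determined.

\end{document}
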